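\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the bilipschitz estimate for submetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lytchak's theorem that, in the base of a submetry of a Riemannian manifold, the exponential map is $(1+Cr^2)$-bilipschitz on small balls of radius $r$. The proof also yields the two-sided curvature bounds on the strata of the base.
\end{abstract}

\maketitle

\section{Introduction}

A map $P:X\to Y$ of metric spaces is a \emph{submetry} if $P(B_r(x))=B_r(P(x))$ for all $x\in X$ and $r>0$. The notion is due to Berestovskii \cite{Ber}. It includes Riemannian submersions of complete manifolds and quotient maps of isometric actions with closed orbits.

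Kapovitch and Lytchak \cite{KL} described the base $Y$ when the total space is a Riemannian manifold with locally bounded curvature. Locally, $Y$ is an Alexandrov space. At each $y\in Y$, the exponential map is a homeomorphism from a small ball in the tangent cone $T_yY$ onto a ball in $Y$. The \emph{stratum} $Y^l$, formed by the points whose tangent cone splits off $\R^l$ but not $\R^{l+1}$, is a locally convex $l$-dimensional manifold.

Our aim is a simpler proof of the following theorem of Lytchak \cite[Theorem 1.1 and Section 6]{L}.

\begin{thm}\label{thm: main}
Let $M$ be a Riemannian manifold with locally bounded curvature, $P:M\to Y$ a submetry and $y\in Y$. There are $r_0,C>0$ such that $\exp_y:B_r(0)\to B_r(y)$ is $(1+Cr^2)$-bilipschitz for every $r<r_0$. The same constants work for all points near $y$ in the stratum of $y$.
\end{thm}

We also recover its main consequence, \cite[Corollary 1.2]{L}.

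\begin{cor}\label{cor: strata}
In this situation, every stratum $Y^l$ is a Riemannian manifold with locally bounded curvature.
\end{cor}

The proof in \cite{L} starts from the semicontinuity of vertical spaces \cite[Corollary 8.4]{KL}. A gradient estimate and the open map theorem show that closest-point projections between fibers are Lipschitz open. This is improved to a linear rate of semicontinuity, and a second gradient estimate then gives the theorem. We know of no other proof in this generality. For smooth $M$, Lytchak and Wilking \cite{LW} have since shown that the strata are smooth.

Our argument needs neither the semicontinuity theorem, nor the openness of these projections, nor the differential of $P$. Choose a point $x$ near which the fiber $L=P^{-1}(y)$ is a manifold. Split $T_xM=V\oplus H$ into the tangent and the normal space of $L$, and put $\Phi=\exp_y^{-1}\circ P\circ\exp_x$. There are three steps.
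\begin{enumerate}
\item Horizontal directions near $x$ stay away from $V$. Otherwise an open subset of $Y$ would have volume zero.
\item By (1) and a geometric series, $\Phi$ is Lipschitz.
\item Since $\Phi$ is homogeneous along normal geodesics, (2) improves itself to
$$d(\Phi(k),\Phi(k^H))\le A\cdot|k|\cdot|k^V|\,.$$
\end{enumerate}
The factor $1+Cr^2$ then comes from the Cauchy--Schwarz inequality. A good example is the quotient of $\R\times\mathbb C$ by a group of screw motions, with $L$ the axis and $\Phi(t,\zeta)=e^{-iat}\zeta$. Here $A$ must grow with $|a|$ although $M$ and $L$ do not change. Thus some information about $Y$, such as its volume, has to enter.

The volume argument in (1) is adapted from Perelman's construction of strictly concave functions \cite{Per}, see \cite[Section 7]{Pet}. Its conclusion is a weak form of \cite[Corollary 8.4]{KL}. The iteration in (2) is the usual proof of an open map theorem, compare \cite{L-open}. From \cite{L} we take the use of the slice $\exp_x(H)$, the idea of gaining a factor $r$ by prolonging normal geodesics, and the outline of Section \ref{sec: strata}. No result of \cite{L} is used. The further theorems of that paper, on projections between fibers and on transnormal submetries, are not treated here.

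All arguments take place near one point of $M$. So $M$ need not be complete, and $P$ may be a local submetry in the sense of \cite[Definition 2.7]{KL}.

\section{Preliminaries: Normal coordinates}

\subsection{Notation}
Distances are denoted by $d$, and norms of tangent vectors by $|\cdot|$. Geodesics are minimizing and, unless stated otherwise, have unit speed. We write $\log$ for the inverse of an exponential map. We use the basic theory of Alexandrov spaces \cite{BGP}, \cite{BBI}.

\subsection{Curvature bounds}
A \emph{Riemannian manifold with locally bounded curvature} is a length space $M$, homeomorphic to a manifold without boundary, in which each point has a compact convex neighborhood that is CAT$(\kappa)$ and has curvature $\ge-\kappa$, for some $\kappa$. Smooth Riemannian manifolds are examples.

We recall some of Nikolaev's theory, see \cite[Sections 13--15]{BN} and \cite[Section 1.2]{KL-both}. Such an $M$ has a canonical $\mathcal C^{1,1}$-atlas, in which the metric tensor is Lipschitz. The atlas contains the harmonic coordinates, in which the metric tensor is $\mathcal C^1$. Hence, in any chart, parallel unit fields along geodesics are locally uniformly Lipschitz. Locally, the metric is a limit of smooth metrics with uniformly bounded curvature, and geodesics and parallel transport converge.

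Given $x\in M$ and small $u,w\in T_xM$, let $\tau_uw$ be the parallel translate of $w$ along $t\mapsto\exp_x(tu)$ to the point $x'=\exp_xu$. Put
$$u*w:=\log_x\big(\exp_{x'}(\tau_uw)\big)\in T_xM\,.$$
There are $K,R>0$, locally uniform in $x$, such that
\begin{equation}\label{eq: exp}
\exp_x\text{ is $(1+Kr^2)$-bilipschitz on }B_r(0),\qquad r\le R,
\end{equation}
\begin{equation}\label{eq: sum}
|u*w-u-w|\le K|u|\,|w|\,(|u|+|w|),\qquad |u|+|w|<R.
\end{equation}
For smooth metrics these are the Jacobi field estimates \cite[Propositions 6.4 and 6.6]{BK}, and they pass to the limit. We are free to increase $K$ and to decrease $R$. We always arrange that $K\ge1$ and $KR\le\frac14$. In particular, $\exp_x$ is $2$-bilipschitz on $B_R(0)$.

\subsection{Normal vectors of a submanifold}
Let $L\subset M$ be a closed set which is a $\mathcal C^{1,1}$-submanifold near $x\in L$. Put $V=T_xL$ and $H=V^\perp$, and write $k=k^V+k^H$ for $k\in T_xM$. We call $(u,w)$ a \emph{normal pair} if $|u|+|w|<R$, the point $\exp_xu$ lies in $L$, and $\tau_uw$ is normal to $L$.

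\begin{lem}\label{lem: normal}
For suitable $K$ and $R$, every normal pair satisfies
$$|u^H|\le K|u|^2,\qquad |w^V|\le K|u|\,|w|,\qquad d(\exp_x(u*w),L)=|w|\,.$$
Given a $\mathcal C^{1,1}$-chart around a point $x_0$, the same constants work for all $x$ near $x_0$ and all $L\ni x$ which are affine subspaces in this chart.
\end{lem}

\begin{proof}
Work in a chart in which $L$ is affine. There
$$x':=\exp_xu=x+u+O(|u|^2),\qquad \tau_uw=w+O(|u|\,|w|)\,.$$
The first inequality follows since $x'-x\in V$. The second follows since $\tau_uw$ is orthogonal to $V$ for the metric at $x'$, which is $O(|u|)$-close to the metric at $x$.

Put $\nu=\tau_uw$ and $q=\exp_{x'}\nu$, and let $\exp_{x'}a$ be a point of $L$ closest to $q$. The first inequality, applied at $x'$, gives $\langle\nu,a\rangle\le K|\nu|\,|a|^2\le\frac14|a|^2$. By the upper curvature bound, $d^2(q,\cdot)$ has second derivative at least $1$ along geodesics near $q$. Therefore
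$$d^2(q,L)\ge|\nu|^2-2\langle\nu,a\rangle+\tfrac12|a|^2\ge|\nu|^2\,.$$
The reverse inequality is clear.
\end{proof}

\section{Basics on submetries}

\subsection{Base and fibers}\label{subsec: base}
Let $P:M\to Y$ be as in Theorem \ref{thm: main}. We may assume that $Y$ is not a point. Fix $y\in Y$ and put $L=P^{-1}(y)$. By the definition of a submetry, $d(p,L)=d(P(p),y)$ for all $p\in M$. A geodesic $\gamma$ in $M$ is \emph{horizontal} if $P\circ\gamma$ is a geodesic. Until Section \ref{sec: strata} we use only the following facts about submetries.
\begin{itemize}
\item If $\bar B_r(p)$ is compact, each geodesic of length at most $r$ starting at $P(p)$ lifts to a horizontal geodesic starting at $p$ \cite[Lemma 2.8]{KL}.
\item A neighborhood of $y$ is an Alexandrov space of finite dimension $m$ \cite[Proposition 3.1]{KL}.
\item For some $R>0$, a geodesic of length $R$ starts at $y$ in every direction \cite[Theorem 1.3(1)]{KL}. We then say that the \emph{injectivity radius} at $y$ is at least $R$. Points of $B_R(y)$ are joined to $y$ by unique geodesics, and $\exp_y:B_R(0)\to B_R(y)$ is a homeomorphism.
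\item The fiber $L$ has positive reach \cite[Theorem 1.1]{KL}. Hence it is a $\mathcal C^{1,1}$-submanifold near some of its points, by \cite[Corollary 7.10]{RZ} applied in a chart. (Charts preserve positive reach, see \cite{Ban} and \cite[Sections 1 and 3]{KL-both}.)
\end{itemize}

Fix such a point $x\in L$. Choose $K$ and $R$ so that \eqref{eq: exp}, \eqref{eq: sum} and Lemma \ref{lem: normal} hold, the ball $\bar B_{10R}(x)$ is compact, and the injectivity radius at $y$ is at least $R$. By Toponogov's theorem we may also assume that
\begin{equation}\label{eq: topo}
\exp_y\text{ is $(1+Kr^2)$-Lipschitz on }B_r(0),\qquad r\le R.
\end{equation}
Our task is to estimate $\log_y$.

\subsection{The submetry in normal coordinates}
From now on we identify $B_R(x)$ with the ball $B_R\subset T_xM$ by means of $\exp_x$. Thus two vectors $h,k\in B_R$ have a Riemannian distance $d(h,k)$ and a Euclidean distance $|h-k|$. Define
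$$\Phi:=\log_y\circ P:B_R\to T_yY\,.$$

\begin{lem}\label{lem: phi}
The following statements hold.
\begin{enumerate}
\item[(a)] If $(u,w)$ is a normal pair and $0\le t\le1$, then $\Phi(u*tw)=t\,\Phi(u*w)$.
\item[(b)] If $h,h'\in H\cap B_R$, then $d(\Phi(h),\Phi(h'))\le|h-h'|$.
\item[(c)] If $z,z'\in B_r(y)$ and $3r\le R$, then there are $h\in H\cap B_r$ and $k\in B_{3r}$ with $P(h)=z$, $P(k)=z'$ and $d(h,k)=d(z,z')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The curve $t\mapsto P(u*tw)$ is $|w|$-Lipschitz and starts at $y$. By Lemma \ref{lem: normal}, it ends at distance $|w|$ from $y$. So it is a geodesic of constant speed.

(b) By (a), we have $P(th)=\exp_y(t\Phi(h))$, and likewise for $h'$. By the definition of the metric on $T_yY$,
$$d(\Phi(h),\Phi(h'))=\lim_{t\to0}\tfrac1t\,d(P(th),P(th'))\le\lim_{t\to0}\tfrac1t\,d(th,th')=|h-h'|\,.$$

(c) Lift the geodesic $yz$ starting at $x$. The lift is a shortest path from $L$ to its endpoint $h$, so $h\in H$. Now lift a geodesic $zz'$ starting at $h$, and let $k$ be the endpoint.
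\end{proof}

\section{Horizontal directions near a fiber}

\begin{lem}\label{lem: trans}
No unit vector in $V$ is a limit of unit vectors tangent to horizontal geodesics.
\end{lem}

\begin{proof}
Suppose that $e_j=\gamma_j'(0)$ converges to $e\in V$, where the $\gamma_j$ are horizontal geodesics. After a small shift of the parameter, $0$ is an interior point of the domain of $\gamma_j$. Put $z_j=P(\gamma_j(0))$. Fix a small $\rho>0$ and consider the non-empty open set $W=B_{3\rho}(y)\setminus\bar B_{2\rho}(y)$. For large $j$, all points of $W$ have distance between $\rho$ and $4\rho$ from $z_j$.

Let $\varepsilon_j$ be the supremum of $|\langle e_j,\sigma'(0)\rangle|$ over all horizontal geodesics $\sigma$ of length $\rho$ starting at $\gamma_j(0)$. Any sequence $\sigma_j$ of such geodesics subconverges in $\mathcal C^1$ to a horizontal geodesic starting at $x$. The limit is a shortest path from $L$, so it is orthogonal to $e$. Hence $\varepsilon_j\to0$.

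Being $1$-Lipschitz, $P$ does not increase angles between horizontal geodesics. Each geodesic from $z_j$ to $W$ has a horizontal lift at $\gamma_j(0)$. It therefore makes an angle of at most $\frac\pi2+\arcsin\varepsilon_j$ with \emph{both} halves of $P\circ\gamma_j$. In the splitting $T_{z_j}Y=\R\times T_j$ defined by the geodesic $P\circ\gamma_j$, its direction has $\R$-coordinate in $[-\varepsilon_j,\varepsilon_j]$.

Choose a geodesic from $z_j$ to each point of $W$. This defines a logarithm $W\to\R\times T_j$, which by Toponogov's theorem shrinks distances at most by a factor $2$. The non-negatively curved $(m-1)$-dimensional cone $T_j$ has a non-contracting map to $\R^{m-1}$ that preserves the distance to the origin \cite[Section 10.6]{BBI}. Together these maps exhibit $W$ as a $2$-Lipschitz image of a subset of the box
$$[-4\rho\varepsilon_j,4\rho\varepsilon_j]\times[-4\rho,4\rho]^{m-1}\,.$$
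Letting $j\to\infty$, we get $\mathcal H^m(W)=0$. This is impossible for a non-empty open subset of an $m$-dimensional Alexandrov space.
\end{proof}

The unit sphere of $V$ is compact. So, after decreasing $R$, we find $0<\theta<1$ such that, for all $u\in B_R$ and $w\in T_xM$,
\begin{equation}\label{eq: theta}
|w^V|\le\theta|w|\quad\text{if $\tau_uw$ is tangent to a horizontal geodesic.}
\end{equation}
All constants in the next section depend only on $K$, $R$ and $\theta$.

\section{The logarithm in the base}\label{sec: log}

\subsection{A Lipschitz bound}

\begin{prop}\label{prop: lip}
There are $0<s\le R$ and $\Lambda>0$ such that $\Phi$ is $\Lambda$-Lipschitz on $B_s$ with respect to the Euclidean distance.
\end{prop}

\begin{proof}
Put $\vartheta=\frac{1+\theta}2<1$. Choose $r\le R/3$ with $(1+9Kr^2)(\theta+3Kr^2)\le\vartheta$.

Given $z,z'\in B_r(y)$ at distance $\delta$, take $h,k$ as in Lemma \ref{lem: phi}(c). The geodesic from $h$ to $k$ is horizontal. Write $k=h*w$ with $|w|=\delta$. Since $h^V=0$, the estimates \eqref{eq: sum} and \eqref{eq: theta} give $|k^V|\le(\theta+3Kr^2)\delta$. By \eqref{eq: exp} and Lemma \ref{lem: phi}(b), the point $z_1:=P(k^H)$ satisfies
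$$d(z_1,z')\le d(k^H,k)\le\vartheta\delta,\qquad d(\log_yz,\log_yz_1)\le|h-k^H|\le|h-k|\le2\delta\,.$$

Now put $s=r/3$ and let $z,z'\in B_s(y)$. Repeat the construction with $z_1$ in place of $z$, and so on. The resulting points $z_i$ satisfy $d(z_i,z')\le\vartheta^i\delta$, so they stay in $B_r(y)$ and converge to $z'$. Since $\log_y$ is continuous,
$$d(\log_yz,\log_yz')\le\sum_{i\ge0}2\vartheta^i\delta=\frac{4}{1-\theta}\,d(z,z')\,.$$
Thus $\Lambda=8/(1-\theta)$ works.
\end{proof}

\subsection{The quadratic bound}

\begin{prop}\label{prop: key}
Put $A=8(K+\Lambda/s)$. For all $k\in B_{s/8}$,
$$d(\Phi(k),\Phi(k^H))\le A\,|k|\,|k^V|\,.$$
\end{prop}

\begin{proof}
Let $k\ne0$ and let $u$ be a point of $L$ closest to $k$. Then $k=u*w$ for a normal pair with $|w|\le|k|$ and $|u|\le2|k|$. Put $\lambda=\frac{s}{2|k|}>1$. For $1\le t\le\lambda$ we have $|u|+t|w|<s$, so \eqref{eq: sum} and Lemma \ref{lem: normal} give
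\begin{equation}\label{eq: line}
|u*tw-u-tw^H|\le2Kt\,|k|\,|u|\,.
\end{equation}

For $t=\lambda$, this shows that the points $u*\lambda w$ and $\lambda w^H$ of $B_s$ have Euclidean distance at most $(1+Ks)|u|\le2|u|$. Apply Proposition \ref{prop: lip} to these two points, and scale back using Lemma \ref{lem: phi}(a):
\begin{equation}\label{eq: scale}
d(\Phi(k),\Phi(w^H))=\frac1\lambda\,d\big(\Phi(u*\lambda w),\Phi(\lambda w^H)\big)\le\frac{4\Lambda}s\,|k|\,|u|\,.
\end{equation}

For $t=1$, take the two components of \eqref{eq: line} and use $|u^H|\le2K|k|\,|u|$. We obtain
$$|k^H-w^H|\le4K|k|\,|u|,\qquad|k^V-u|\le4K|k|\,|u|\le\tfrac12|u|\,.$$
By Lemma \ref{lem: phi}(b), the first inequality gives $d(\Phi(w^H),\Phi(k^H))\le4K|k|\,|u|$. The second gives $|u|\le2|k^V|$. Together with \eqref{eq: scale}, these prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} at the point $y$]
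Let $r<r_0:=s/24$ and $z,z'\in B_r(y)$. Take $h,k$ as in Lemma \ref{lem: phi}(c). The vectors $h-k^H$ and $k^V$ are orthogonal. So Lemma \ref{lem: phi}(b), Proposition \ref{prop: key}, the Cauchy--Schwarz inequality and \eqref{eq: exp} give
\begin{align*}
d(\log_yz,\log_yz')&\le d(\Phi(h),\Phi(k^H))+d(\Phi(k^H),\Phi(k))\\
&\le|h-k^H|+3Ar\,|k^V|\\
&\le\sqrt{1+9A^2r^2}\;|h-k|\\
&\le\sqrt{1+9A^2r^2}\;(1+9Kr^2)\,d(z,z')\,.
\end{align*}
The opposite estimate is \eqref{eq: topo}.
\end{proof}

\section{Strata}\label{sec: strata}

\subsection{Uniformity of the constants}
We now need the structure of the strata. The set $Y^l$ is a locally closed and locally convex topological manifold, and $S=P^{-1}(Y^l)$ has positive reach \cite[Theorems 1.6 and 1.7]{KL}. The tangent cones of $Y^l$ are Euclidean, and the injectivity radius of $Y$ has a locally uniform positive lower bound on $Y^l$ \cite[Lemma 10.1 and Theorem 11.1]{KL}.

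\begin{proof}[End of the proof of Theorem \ref{thm: main}]
Let $y\in Y^l$, and keep $L$ and $x$ as above. We first straighten the fibers in $S$ near $x$, following the proof of \cite[Lemma 4.2]{L}.

Let $y'\in Y^l$ be near $y$, and let $p\in M$ be near $x$. A shortest geodesic from $P^{-1}(y')$ to $p$ can be prolonged beyond $p$ as a shortest geodesic, by lifting a prolongation of its image. Hence $p$ has a unique closest point in $P^{-1}(y')$. Since fibers are equidistant, the closest-point projections between $L$ and $P^{-1}(y')$ are mutually inverse near $x$. So the projection to $L$ and the map $P$ identify $S$ near $x$ homeomorphically with an open subset of $L\times Y^l$, compare \cite[Proposition 11.3]{KL}.

Thus, near $x$, the set $S$ is a topological manifold of positive reach. It is therefore a $\mathcal C^{1,1}$-submanifold \cite[Proposition 1.4]{L-conv}, and its intrinsic metric has locally bounded curvature \cite[Proposition 1.7]{KL-both}. Horizontal lifts of geodesics in $Y^l$ lie in $S$, so $P:S\to Y^l$ is a local submetry near $x$. All points of its base are regular, so it is a $\mathcal C^{1,1}$-submersion \cite[Theorem 1.2]{KL}. By the implicit function theorem, $M$ has a $\mathcal C^{1,1}$-chart around $x$ in which the fibers contained in $S$ are parallel affine subspaces.

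Consequently, the constants $K,R$ of Section \ref{subsec: base} can be chosen uniformly for all base points $x'\in S$ near $x$. The tangent space of the fiber through $x'$ converges to $V$ as $x'\to x$ in $S$. Hence Lemma \ref{lem: trans}, applied at $x$, yields \eqref{eq: theta} at all $x'\in S$ near $x$, with common $\theta$ and $R$. The points $P(x')$ fill a neighborhood of $y$ in $Y^l$, and the constants $r_0,C$ of Section \ref{sec: log} depend only on $K,R,\theta$.
\end{proof}

\subsection{The upper curvature bound}
As in \cite{L}, we compare with a round sphere in polar coordinates. It suffices to do this along a single geodesic.

\begin{proof}[Proof of Corollary \ref{cor: strata}]
Let $y_0\in Y^l$. Small closed balls around $y_0$ are convex \cite[Theorem 1.3(2)]{KL}. So $y_0$ has arbitrarily small compact neighborhoods $Z$ in $Y^l$ which are convex in $Y$. They inherit a lower curvature bound. Choose $Z$ so that Theorem \ref{thm: main} holds on $Z$ with common constants $r_0,C$, and so that its diameter is less than $r_0$ and $\kappa^{-1/2}$, where $\kappa=12C$. We show that $Z$ is CAT$(\kappa)$.

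Let $y,p,q\in Z$ be distinct. On the sphere of curvature $\kappa$, consider a hinge with sides $d(y,p)$, $d(y,q)$ and angle $\angle pyq$. By \cite[Proposition II.1.7]{BH}, it suffices to show that its endpoints have distance at most $d(p,q)$.

Let $\eta$ be a geodesic from $p$ to $q$. The claim is clear if $\eta$ contains $y$. Otherwise the functions $\rho(t)=d(y,\eta(t))$ and $\varphi(t)=\angle p\,y\,\eta(t)$ are Lipschitz. Fix an interior time $t$ at which both are differentiable. By the first variation formula, one of the two halves $\epsilon\mapsto\eta(t\pm\epsilon)$ makes an angle $\alpha$ with the geodesic from $\eta(t)$ to $y$, where $\cos\alpha=|\rho'(t)|$. Let $z_\epsilon$ be the point on the latter geodesic at distance $\epsilon\cos\alpha$ from $\eta(t)$. Then
\begin{align*}
d(z_\epsilon,\eta(t\pm\epsilon))&=\epsilon\sin\alpha+o(\epsilon),\\
d(\log_yz_\epsilon,\log_y\eta(t\pm\epsilon))&\ge\epsilon\,\rho(t)\,|\varphi'(t)|+o(\epsilon).
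\end{align*}
So Theorem \ref{thm: main} gives $\rho\,|\varphi'|\le(1+C\rho^2)\sqrt{1-\rho'^2}$ almost everywhere. Since $\sqrt\kappa\,\rho\le1$, we have $\kappa^{-1/2}\sin(\sqrt\kappa\,\rho)\le\rho\,(1-C\rho^2)$. Therefore
$$\rho'^2+\kappa^{-1}\sin^2(\sqrt\kappa\,\rho)\,\varphi'^2\le1\,.$$
The spherical curve with polar coordinates $(\rho,\varphi)$ thus has length at most $d(p,q)$, and it joins the endpoints of the hinge.
\end{proof}

\end{document}
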